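\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rb}{\overline{\rho}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title[Selmer groups and class groups away from $p$]{Selmer groups and class groups away from $p$ in cyclotomic $\Z_p$-towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

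\begin{abstract}
Let $p$ be any prime and $\ell\neq p$ an odd prime. For a newform of any weight $k\ge2$ with large image modulo $\ell\ge7$, we show that the dual $\ell$-adic Selmer group over the $n$-th layer of the cyclotomic $\Z_p$-extension has $O(\log n)$ generators as a Galois module. Class number estimates give only $O(n)$. For abelian extensions of imaginary quadratic fields unramified at $\ell$, we show that the $\ell$-torsion of the class groups in the tower grows more slowly than every power of the discriminant. We also prove that non-central critical values in the tower have prime divisors which split almost completely.
\end{abstract}
\maketitle

\section{Introduction}
This article concerns the divisibility of Mazur--Tate elements in cyclotomic towers and its consequences, through Kato's Euler systems, for Selmer groups and class groups.

For abelian number fields, two theorems govern such towers. Ferrero and Washington \cite{FW} proved that the $\mu$-invariant vanishes, and Washington \cite{Wa78} proved that the $\ell$-part of the class number is bounded when $\ell\ne p$. For modular forms, Kim \cite{Kim} reduced the analogue of the first theorem, Conjecture A of Coates--Sujatha, to the non-vanishing of a sum of modular symbols modulo $p$. The analogue of the second depends on the same sums modulo $\ell$.

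\emph{We prove neither analogue in full.} We bound the power of $\ell$ which can divide these sums. This brings the number of generators of the Selmer and class groups within a factor $\log n$ of the expected bound, for every $p$.

Fix a prime $p$, an odd prime $\ell\neq p$, and embeddings of $\overline{\Q}$ into $\mathbb{C}$ and $\overline{\Q}_\ell$. Normalize $\ord_\ell(\ell)=1$. Let $\Q_n$ be the layer of degree $p^n$ of the cyclotomic $\Z_p$-extension $\Q_\infty$. For $n\geq1$, let $\fX_n$ be the set of characters of $\Gal(\Q_\infty/\Q)$ of exact order $p^n$. They are even primitive Dirichlet characters of conductor $q=p^{n+1}$, or $q=2^{n+2}$ if $p=2$. Let $\Sigma$ be a finite set of places containing $p$, $\ell$ and $\infty$, and let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$. Constants $C$ may change from line to line, and never depend on $n$ or $\chi$.

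\subsection{Selmer groups and class groups}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $\rb:G_\Sigma\to\mathrm{GL}_2(\Fl)$ be continuous, odd and irreducible. Assume one of the following conditions.
\begin{itemize}
\item[(LI)] $\ell\geq7$ and the image of $\rb$ contains a conjugate of $\mathrm{SL}_2(\mathbb{F}_\ell)$.
\item[(ur)] $\rb$ is unramified at $\ell$.
\end{itemize}
Then, for all $n\geq2$ and $\chi\in\fX_n$,
$$\dim\rH^1(G_\Sigma,\rb\otimes\chi)\leq C\log n .$$
\end{thm}

In terms of the conductor, the bound is $O(\log\log q)$. Estimating class numbers by discriminants gives $O(\log q)$.

For a newform $f$ and a place $\lambda\mid\ell$ of its Hecke field, let $\cO$ be the completed ring of integers, $T_f\subseteq V_f$ a stable lattice in the $\lambda$-adic representation, and $W_f=V_f/T_f$.

\begin{cor}\label{cor:selmer}
Let $f$ be a newform of any weight $k\geq2$, level and character whose residual representation satisfies \textup{(LI)}, and let $r\in\Z$. For $n\ge2$, the dual of the Bloch--Kato Selmer group $\Sel(\Q_n,W_f(r))$ is generated by at most $C\log n$ elements over $\cO[\Gal(\Q_n/\Q)]$.
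\end{cor}

There is no Fontaine--Laffaille condition here, and no condition on the reduction of $f$ at $p$ or at $\ell$. Case (ur) applies to class groups of non-abelian fields.

\begin{thm}\label{thm:class}
Let $M$ be a number field contained in an abelian extension of an imaginary quadratic field, for instance a complex cubic field. Assume that $\ell$ is unramified in $M$, and put $M_n=M\Q_n$. Then, for $n\geq2$,
$$\dim_{\mathbb{F}_\ell}\Cl(M_n)[\ell]\leq C\,p^n\log n .$$
In particular, $\#\Cl(M_n)[\ell]\ll_\varepsilon|\mathrm{disc}(M_n)|^{\varepsilon}$ for every $\varepsilon>0$.
\end{thm}

The last assertion is the analogue, for these towers, of the $\varepsilon$-conjecture on torsion in class groups \cite{BS}.

\subsection{Prime divisors of critical values}
Let $f$ be a newform of weight $k$ and $k/2\le r\le k-1$. In \S\ref{sec:MT} we define the algebraic integer $L^*(f,\chi,r)$. It is the value at $\overline\chi$ of the Mazur--Tate element of $f$ at $s=r$.

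\begin{thm}\label{thm:primes}
Suppose that $k\geq4$ and $(k+1)/2<r\leq k-1$. There is an integer $c$ with the following property. For all $n>c$ and $\chi\in\fX_n$, the norm of $L^*(f,\chi,r)$ is divisible by a prime which splits completely in $\Q_{n-c}$. In particular, infinitely many primes divide these norms.
\end{thm}

This applies, for example, to Ramanujan's $\Delta$ and every $p$. The Bloch--Kato conjecture interprets such primes as orders of elements of Tate--Shafarevich groups. We do not prove that interpretation.

\subsection{Further remarks}
\begin{rem}
For $p=2,3$, He and Yan \cite{HY} determine the exact $\ell$-adic valuation of almost all twisted central values of weight two newforms with trivial character. Their result is much more precise than the estimate we use. For $p\geq5$ it is conditional on a conjecture about the joint distribution of Teichm\"uller translates of cusps, and this is the range for which the theorems above are intended.

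Analogues of Washington's theorem in other towers are due to Vatsal \cite{Va} (anticyclotomic) and Lamplugh \cite{La} (split prime). For the $p$-part, Geng and Zhai \cite{GZ} prove Conjecture A for an elliptic curve at all but finitely many $p$. See also Pa\c{s}ol--\c{T}urca\c{s} \cite{PT}. We add nothing to the case $\ell=p$.
\end{rem}

\begin{rem}
The proofs combine two known ideas. The first is to descend to a fixed cyclotomic field above which $\ell$ no longer splits. It goes back to Washington and Sinnott \cite{Wa78,Si}, and is used in \cite{Va,HY}. The second is to compare divisibility with archimedean size. It appears in Horie's work on class numbers \cite{Ho} and, for modular symbols with $\ell=p$, in \cite{Ch,GZ,PT}.

The comparison gives a logarithmic bound only in weight two. However, Theorem \ref{thm:main} depends only on a residual representation, so we may replace a higher weight form or an Artin representation by a congruent form of weight two. The price is that we control the number of generators and not the order. Theorem \ref{thm:primes} is modelled on Washington's result that infinitely many primes divide the class numbers in the cyclotomic tower of an imaginary abelian field \cite{Wa75}.
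\end{rem}

\subsection{Structure of this article}
In \S\ref{sec:MT}, we bound the coefficients of Mazur--Tate elements. In \S\ref{sec:descent}, we turn this into a bound for valuations and prove Theorem \ref{thm:primes}. In \S\ref{sec:kato}, we apply Kato's Euler systems uniformly in the twist. In \S\ref{sec:selmer} and \S\ref{sec:class}, we deduce the results on Selmer groups and class groups.

\section{Mazur--Tate elements and their archimedean size}\label{sec:MT}
Let $f$ be a newform of weight $k\ge2$ and level $N$, with Hecke field $F$. For coprime integers $a$ and $m\geq1$, and for $k/2\leq r\leq k-1$, put
\begin{align*}
\Phi_r(f;a,m)&=2\pi i\int_{i\infty}^{a/m}f(z)(mz-a)^{r-1}dz\\
&=2\pi(im)^{r-1}\int_0^\infty f\Big(\frac am+iy\Big)y^{r-1}dy .
\end{align*}
We recall the theorem of Manin and Shimura \cite{Ma,Sh}. Each signed eigenspace of modular symbols attached to $f$ is a line defined over $F$, and its conjugate by $\sigma:F\to\mathbb{C}$ is the line attached to $f^\sigma$. The values of a modular symbol on integral polynomials span a finitely generated group. Hence there are periods $\Omega_{f^\sigma,r}\in\mathbb{C}^\times$ such that
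$$[a/m]_{f,r}:=\frac{\Phi_r(f;a,m)+\Phi_r(f;-a,m)}{2\Omega_{f,r}}\in\cO_F,
\qquad \sigma\big([a/m]_{f,r}\big)=[a/m]_{f^\sigma,r}.$$
For $\chi\in\fX_n$, define
$$L^*(f,\chi,r)=\sum_{a\in(\Z/q\Z)^\times}\overline\chi(a)\,[a/q]_{f,r}.$$
Let $\mathfrak g(\overline\chi)$ be the Gauss sum. Since $\sum_a\overline\chi(a)f(z+a/q)$ is $\mathfrak g(\overline\chi)$ times the twist of $f$ by $\chi$, we have
\begin{equation}\label{eqn:birch}
L^*(f,\chi,r)=(r-1)!\,q^{r-1}\mathfrak g(\overline\chi)\,\frac{L(f,\chi,r)}{(-2\pi i)^{r-1}\Omega_{f,r}} .
\end{equation}

For an algebraic number $x$, write $\|x\|$ for the largest absolute value of a conjugate of $x$.

\begin{lem}\label{lem:size}
For $\chi\in\fX_n$, there are a primitive $p^n$-th root of unity $\zeta$ and elements $c_j\in\cO_F$ such that
$$L^*(f,\chi,r)=\sum_{j=0}^{p^n-1}c_j\zeta^j,\qquad
\|c_j\|\leq\begin{cases}Cq^{r-1}&\text{if }r>k/2,\\ Cq^{r-1}\log q&\text{if }r=k/2.\end{cases}$$
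\end{lem}

\begin{proof}
Put $\phi(z)=(\mathrm{Im}\,z)^{k/2}|f(z)|$. The translates $f|\gamma$ with $\gamma\in\mathrm{SL}_2(\Z)$ are finitely many cusp forms, so
$$\phi(\gamma z)\leq C\min\{1,(\mathrm{Im}\,z)^{-k}\}.$$
If $\gamma\infty=a/q$, then $\gamma^{-1}(a/q+iy)$ has imaginary part $1/(q^2y)$. Therefore
$$\phi(a/q+iy)\leq C\min\{1,\ y^{-k},\ (q^2y)^k\}.$$
It follows that $\int_0^\infty\phi(a/q+iy)\,y^{r-k/2}\,dy/y$ is $O(1)$ if $r>k/2$ and $O(\log q)$ if $r=k/2$. Applying this to every $f^\sigma$ gives the stated bound for $\|[a/q]_{f,r}\|$.

Write $\Z_p^\times=\Delta\times\Gamma$, where $\Delta$ is the torsion subgroup and $\Gamma=1+2p\Z_p$. Let $u$ be a topological generator of $\Gamma$. Then $\zeta=\overline\chi(u)$ and $c_j=\sum_{\eta\in\Delta}[\eta u^j/q]_{f,r}$ have the required properties.
\end{proof}

\section{Descent to a fixed layer}\label{sec:descent}
Let $\alpha$ be a non-zero algebraic integer in a number field $B$, and let $\cP$ be a set of rational primes. Put
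$$h_\cP(\alpha)=\frac1{[B:\Q]}\sum_{v\in\cP}\ord_v\big(\mathrm{N}_{B/\Q}\alpha\big)\log v .$$
This does not depend on $B$. We write $h(\alpha)$ when $\cP$ is the set of all primes. Thus $h(\alpha)$ is the mean of $\log|\sigma\alpha|$ over the embeddings $\sigma$ of $B$.

For $s\geq1$, let $\cP(s)$ be the set of primes which do not split completely in $\Q_s$. It contains $p$, and every prime lies in $\cP(s)$ for large $s$.

\begin{prop}\label{prop:descent}
Let $F$ be a number field and $\zeta$ a primitive $p^n$-th root of unity. Suppose that $\alpha=\sum_{j=0}^{p^n-1}c_j\zeta^j$ is non-zero, where $c_j\in\cO_F$ and $\|c_j\|\leq X$.
\begin{enumerate}
\item For every $s\geq1$,
$$h_{\cP(s)}(\alpha)\leq\log X+\tfrac s2\log p+C,$$
where $C$ depends only on $F$ and $p$.
\item We have $\ord_\ell(\alpha)\leq C(1+\log X)$, where $C$ depends only on $F$, $p$ and $\ell$.
\end{enumerate}
\end{prop}

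\begin{proof}
Put $g=[F:\Q]$ and $B_m=F(\mu_{p^m})$.

\emph{Step 1: the total norm.} Let $\xi$ be a primitive $p^m$-th root of unity. Let $\beta=\sum_{j<p^m}b_j\xi^j\ne0$, with $b_j\in\cO_F$ and $\|b_j\|\leq X$. An embedding of $B_m$ is determined by its restriction to $F$ and its value at $\xi$. Parseval's identity therefore gives $\sum_\sigma|\sigma\beta|^2\leq g\,p^{2m}X^2$. Since $[B_m:\Q]\geq p^m/2$, the inequality of arithmetic and geometric means yields
\begin{equation}\label{eqn:parseval}
h(\beta)\leq\log X+\tfrac m2\log p+\tfrac12\log(2g).
\end{equation}

\emph{Step 2: the choice of a layer.} View $\Gal(B_\infty/F)$ as a subgroup of $\Z_p^\times$. The decomposition groups above $p$ are open. Let $v\neq p$ lie in $\cP(s)$. The projection of $v$ to $\Gamma$ generates a closed subgroup containing $\Gamma^{p^{s-1}}$, and every decomposition group above $v$ contains $v^{2(p-1)g!}$.

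Hence there is $c_0\ge1$, depending only on $F$ and $p$, with the following property. For $t=s+c_0$, every decomposition group above $\cP(s)$ contains $1+p^t\Z_p$.

If $n\leq t$, then (1) follows from \eqref{eqn:parseval}. Suppose that $n>t$. Then $B_n/B_t$ has degree $e=p^{n-t}$, and every place of $B_t$ above $\cP(s)$ extends uniquely to $B_n$. Write
$$\alpha=\sum_{i=0}^{e-1}\alpha_i\zeta^i,\qquad\alpha_i=\sum_{j=0}^{p^t-1}c_{i+ej}\zeta^{ej}\in\cO_{B_t},$$
and fix $i$ with $\alpha_i\neq0$.

\emph{Step 3: comparison of valuations.} Let $w$ be a valuation of $B_t$ above $v\in\cP(s)$, normalized by $w(v)=1$ and extended to $B_n$.

If $v\neq p$, then $w$ is unramified and inert in $B_n$. The polynomial $Y^e-\zeta^e$ has discriminant prime to $v$, so $1,\zeta,\dots,\zeta^{e-1}$ is an integral basis at $w$. Thus $w(\alpha)\leq w(\alpha_i)$.

Now let $v=p$. Let $D\in\Z$ be the discriminant of the minimal polynomial of an integral generator of $F/\Q$. This element also generates $B_n/\Q(\zeta)$, so
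$$D\,\cO_{B_n}\subseteq\cO_F[\zeta]\subseteq\bigoplus_{j<e}\cO_{B_t}\zeta^j .$$
Put $b=\lfloor w(\alpha)\rfloor$. As $w$ extends uniquely, $\alpha/p^b$ is integral over the valuation ring of $w$ in $B_t$. Hence $w(D\alpha_i/p^b)\geq0$, and so $w(\alpha)\leq w(\alpha_i)+w(D)+1$.

The local degree at $w$ divided by the global degree is the same for $B_n$ and for $B_t$. Summing over $w$ gives
$$h_{\cP(s)}(\alpha)\leq h(\alpha_i)+\log|pD| .$$
Applying \eqref{eqn:parseval} to $\alpha_i$ with $m=t$ proves (1).

For (2), fix $s$ with $\ell\in\cP(s)$. At a place of $B_n$ above $\ell$, the local degree divided by the global degree is at least $1/[B_t:\Q]$. Thus $\ord_\ell(\alpha)\log\ell\leq[B_t:\Q]\,h_{\cP(s)}(\alpha)$, and (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
We have $r-(k-1)/2\geq3/2$. By Deligne's bound and the Euler product,
$$|L(f^\sigma,\chi^\sigma,r)|\geq\prod_v(1+v^{-3/2})^{-2}>0 .$$
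Every conjugate of $\alpha=L^*(f,\chi,r)$ has the form $L^*(f^\sigma,\chi^\sigma,r)$. Since $|\mathfrak g(\overline\chi)|=q^{1/2}$, formula \eqref{eqn:birch} gives
$$h(\alpha)\geq(r-\tfrac12)\log q-C .$$
On the other hand, Lemma \ref{lem:size} and Proposition \ref{prop:descent}.(1) give
$$h_{\cP(n-c)}(\alpha)\leq(r-1)\log q+\tfrac{n-c}2\log p+C,$$
with $C$ independent of $c$. As $q\geq p^n$, we obtain $h(\alpha)>h_{\cP(n-c)}(\alpha)$ once $c$ is large. So the norm of $\alpha$ has a prime factor outside $\cP(n-c)$. No prime splits completely in $\Q_\infty$, which gives the last assertion.
\end{proof}

\section{Kato's Euler systems under twists}\label{sec:kato}
In this section, $f$ has weight two and arbitrary level $N$. Let $\cO$ be the ring of integers of a finite extension of $\Q_\ell$ containing $F$, with uniformizer $\lambda$. Let $T$ be a stable $\cO$-lattice in $V_f(1)$, where $V_f$ is the cohomological representation of \cite{Ka}.

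\begin{assu}\label{assu:T}
\leavevmode
\begin{itemize}
\item[(irr)] $T/\lambda T$ is absolutely irreducible.
\item[($\tau$)] There is $\tau\in G_{\Q_\infty(\mu_{\ell^\infty})}$ such that $T/(\tau-1)T$ is free of rank one over $\cO$.
\end{itemize}
\end{assu}

For $\chi\in\fX_n$, the ring $\cO_\chi=\cO[\chi]$ is unramified over $\cO$. Put $T_\chi=T\otimes_{\cO}\cO_\chi(\chi)$, and let $W_\chi^*$ be its Cartier dual. The \textbf{strict Selmer group} $\Sel_0(\Q,W^*_\chi)$ consists of the classes which vanish at $\ell$ and lie in $\rH^1_f$ at all other places.

\begin{prop}\label{prop:euler}
Under Assumption \ref{assu:T}, for all large $n$ and all $\chi\in\fX_n$,
$$\mathrm{length}_{\cO_\chi}\Sel_0(\Q,W_\chi^*)\leq C\log n .$$
\end{prop}

The argument is the usual one. We must check that every error term is bounded independently of $\chi$.

\subsection{Step 1: the twisted class}
Fix integers $c,d>1$ prime to $6N\ell p$ with $c\equiv d\equiv1\pmod N$. We use Kato's Euler system attached to $c$, $d$ and an element of $\mathrm{SL}_2(\Z)$ whose modular symbol has non-zero plus part \cite[Ex.~13.3 and \S13.6]{Ka}. After multiplication by a fixed power of $\ell$, it consists of classes $z_m\in\rH^1(\Q(\mu_m),T)$ for $(m,cd)=1$. Its twist by $\chi$ is an Euler system for $T_\chi$ \cite[\S2.4]{Ru}. The bottom class $z_\chi\in\rH^1(\Q,T_\chi)$ restricts over $\Q(\mu_q)$ to $\sum_b\chi(b)\sigma_bz_q$.

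Define an $\cO_\chi$-linear map
$$e_\chi:\rH^1(\Q,T_\chi)\to\overline\Q_\ell$$
as follows. Restrict to $K=\Q_\ell(\mu_q)$, apply the dual exponential map, take the coefficient of the differential attached to $f$, and multiply out $\cO_\chi\otimes K\to\overline\Q_\ell$.

Kato's explicit reciprocity law \cite[Thms.~6.6 and 9.7]{Ka}, combined with \eqref{eqn:birch} for the conjugate form $\overline f$, states that
\begin{equation}\label{eqn:reciprocity}
e_\chi(z_\chi)=\kappa\,(c-\overline\chi(c))(d-\overline\chi(d))
\prod_{v\mid N\ell,\ v\neq p}P_v\Big(\frac{\chi(v)}v\Big)\cdot\frac{L^*(\overline f,\chi,1)}{\mathfrak g(\overline\chi)} .
\end{equation}
Here $P_v$ is the Euler polynomial of $\overline f$ at $v$, and $\kappa\in\overline\Q^\times$ is independent of $\chi$.

\subsection{Step 2: the valuation of \eqref{eqn:reciprocity}}
The Gauss sum is an $\ell$-adic unit.

Let $b>1$ be an integer prime to $p$. The order of $\chi(b)$ tends to infinity with $n$, and reduction to $\Fl$ preserves this order. Hence, for a fixed non-zero polynomial $Q$ over $\overline\Q_\ell$ and all large $n$, the valuation of $Q(\chi(b)^{\pm1})$ is the least valuation of a coefficient of $Q$. So the auxiliary factors in \eqref{eqn:reciprocity} have bounded valuation.

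By Rohrlich's theorem, $L(\overline f,\chi,1)\neq0$ for all but finitely many $\chi$ of $p$-power conductor \cite{Ro}. Lemma \ref{lem:size} with $k=2$ and $r=1$ lets us take $X=Cn$ in Proposition \ref{prop:descent}.(2). Therefore, for large $n$,
\begin{equation}\label{eqn:val}
\ord_\ell e_\chi(z_\chi)\leq C\log n .
\end{equation}

\subsection{Step 3: the denominators of $e_\chi$}
Let $J=J_1(N)$, identified with its dual, and let $\mathcal L$ be the Lie algebra of its N\'eron model over $\Z_\ell$. Since $\ell$ is odd, the exponential maps $\ell\mathcal L\otimes\cO_K$ into $J(K)$. For $y\in\rH^1(K,T_\ell J)$ and $x\in\ell\mathcal L\otimes\cO_K$, local duality gives
$$\mathrm{Tr}_{K/\Q_\ell}\langle\exp^*y,x\rangle=\pm\langle y,\exp x\rangle\in\Z_\ell .$$
As $K/\Q_\ell$ is unramified, it follows that $\exp^*y\in\ell^{-1}\mathcal L^\vee\otimes\cO_K$.

The lattice $T$ embeds equivariantly in $T_\ell J\otimes\cO$, by an embedding which does not depend on $\chi$. Hence all values of $e_\chi$ have valuation at least $-C$. Put
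$$\mathrm{ind}(z_\chi)=\sup\{j:z_\chi\in\lambda^j\rH^1(\Q,T_\chi)+\rH^1(\Q,T_\chi)_{\mathrm{tors}}\}.$$
Since $e_\chi$ kills torsion, \eqref{eqn:val} gives $\mathrm{ind}(z_\chi)\leq C\log n$.

\subsection{Step 4: the Euler system bound}
Put $W_\chi=T_\chi\otimes\Q_\ell/\Z_\ell$ and $\Omega=\Q(W_\chi,\mu_{\ell^\infty})$. Because $\chi(\tau)=1$, the module $T_\chi/(\tau-1)T_\chi$ is free of rank one. Also $T_\chi$ is residually irreducible and $\ell$ is odd. Under these hypotheses, Rubin's theorem \cite[Thm.~2.2.2]{Ru} gives
\begin{align*}
\mathrm{length}\,\Sel_0(\Q,W_\chi^*)\leq{}&\mathrm{ind}(z_\chi)+\mathrm{length}\,\rH^1(\Omega/\Q,W_\chi)\\
&+\mathrm{length}\,\rH^1(\Omega/\Q,W_\chi^*).
\end{align*}

Let $\Omega_0$ be the field cut out by $T$ and $\mu_{\ell^\infty}$. Its Galois group has an open pro-$\ell$ subgroup, so $\Omega_0\cap\Q_\infty$ is finite over $\Q$. For large $n$, there is therefore $g\in G_{\Omega_0}$ with $\chi(g)\neq1$.

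The image of $g$ in $\Gal(\Omega/\Q)$ is central. It acts on $W_\chi$ and $W_\chi^*$ by the scalars $\chi(g)^{\pm1}$, and $\chi(g)-1$ is an $\ell$-adic unit. A central element acts trivially on cohomology, so both $\rH^1$ terms vanish. This proves Proposition \ref{prop:euler}. \qed

\section{Towards Washington's theorem for modular forms}\label{sec:selmer}

\begin{lem}\label{lem:lift}
Let $\rb$ be as in Theorem \ref{thm:main}. There are a newform $f$ of weight two and a lattice $T$ satisfying Assumption \ref{assu:T} such that $\rb\simeq(T/\lambda T)^\vee(1)\otimes\Fl$.
\end{lem}

\begin{proof}
By Serre's conjecture \cite{KW,Ki}, $\rb$ is modular. Every irreducible modular representation modulo $\ell$ arises in weight two if the level may be enlarged and divisible by $\ell$ \cite[\S2]{Ri}. This gives $f$ and $T$, and (irr) holds. It remains to find $\tau$.

Assume (LI). As $\mathrm{SL}_2(\mathbb{F}_\ell)$ is perfect, the image of Galois on $T/\lambda T$ contains a conjugate of it, after enlarging $\cO$. For $\ell\geq7$, a closed subgroup of $\mathrm{GL}_2(\cO)$ whose reduction contains $\mathrm{SL}_2(\mathbb{F}_\ell)$ contains a $\mathrm{GL}_2(\cO)$-conjugate of $\mathrm{SL}_2(\Z_\ell)$ \cite[Main Theorem]{Mn}. The latter group is topologically perfect, so it lies in the image of $G_{\Q^{\mathrm{ab}}}$. Take $\tau\in G_{\Q^{\mathrm{ab}}}$ acting by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

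Assume (ur). The field $\Q(\rb)\Q_\infty$ is unramified at $\ell$, so it is linearly disjoint from $\Q(\mu_{\ell^\infty})$. Choose $\tau_0$ acting as complex conjugation on the first field and trivially on the second. Then $\tau_0$ fixes $\Q_\infty(\mu_{\ell^\infty})$ and has eigenvalues $1$ and $-1$ on $T/\lambda T$. Its prime-to-$\ell$ part $\tau=\lim_j\tau_0^{\ell^{j!}}$ acts on $T$ as an involution with the same eigenvalues. Since $\ell$ is odd, $T/(\tau-1)T\simeq\cO$.
\end{proof}

For a representation $U$ of $G_\Sigma$ in characteristic $\ell$, let $\rH^1_0(U)$ be the kernel of
$$\rH^1(G_\Sigma,U)\to\bigoplus_{v\in\Sigma}\rH^1(\Q_v,U).$$
By the local Euler characteristic formula, each local term has dimension at most $3\dim U$. Thus
\begin{equation}\label{eqn:local}
\dim\rH^1(G_\Sigma,U)\leq\dim\rH^1_0(U)+3\,\#\Sigma\cdot\dim U .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
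Choose $f$ and $T$ by Lemma \ref{lem:lift}. Inflation is injective on $\rH^1$, so we may enlarge $\Sigma$ to contain the primes dividing the level of $f$.

Put $U=W^*_{\overline\chi}[\lambda]$, so that $U\otimes\Fl\simeq\rb\otimes\chi$. By irreducibility, $\rH^0(\Q,W^*_{\overline\chi})=0$. Hence $\rH^1_0(U)$ injects into $\Sel_0(\Q,W^*_{\overline\chi})$. Proposition \ref{prop:euler} and \eqref{eqn:local} give the bound for large $n$. The finitely many remaining characters are absorbed in $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:selmer}]
Let $\rb=W_f(r)[\lambda]\otimes\Fl$, which satisfies (LI), and let $\Sigma$ contain the primes dividing the level. Since $\ell\neq p$, the ring $\cO[\Gal(\Q_n/\Q)]$ is a product of discrete valuation rings unramified over $\cO$. By Nakayama's lemma, the least number of generators of the dual Selmer group is the largest dimension of an eigenspace of $\Gal(\Q_n/\Q)$ on $\Sel(\Q_n,W_f(r))[\lambda]\otimes\Fl$.

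Each eigenspace is a subquotient of $\rH^1(G_\Sigma,\rb\otimes\chi)$ for some $\chi$ of order dividing $p^n$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Applications to class groups}\label{sec:class}
For a number field $M$, let $I_M$ be the permutation representation of $G_\Q$ over $\Fl$ on the embeddings of $M$.

\begin{thm}\label{thm:class-general}
Suppose that every composition factor of $I_M$ is either a character, or an odd two-dimensional representation satisfying \textup{(LI)} or \textup{(ur)}. Then, for $n\geq2$,
$$\dim_{\mathbb{F}_\ell}\Cl(M\Q_n)[\ell]\leq C\,p^n\log n .$$
\end{thm}

\begin{proof}
Let $\Sigma$ contain the primes ramified in $M$. By class field theory and Shapiro's lemma, $\mathrm{Hom}(\Cl(M\Q_n),\Fl)$ embeds in $\rH^1(G_\Sigma,I_{M\Q_n})$. The field $M\Q_n$ is a factor of $M\otimes\Q_n$. So $I_{M\Q_n}$ is a direct summand of $\bigoplus_\chi I_M\otimes\chi$, where $\chi$ runs over the $p^n$ characters of $\Gal(\Q_n/\Q)$. It therefore suffices to prove
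$$\dim\rH^1(G_\Sigma,\vartheta\otimes\chi)\leq C\log n$$
for each composition factor $\vartheta$ of $I_M$ and each such $\chi$.

If $\dim\vartheta=2$, this is Theorem \ref{thm:main}.

If $\dim\vartheta=1$, then $\vartheta$ cuts out an abelian field $A$ of degree prime to $\ell$. Restriction embeds $\rH^1_0(\vartheta\otimes\chi)$ in $\mathrm{Hom}(\Cl(A\Q_n),\Fl)$. By Washington's theorem \cite{Wa78}, the $\ell$-part of $\Cl(A\Q_n)$ is bounded. So \eqref{eqn:local} gives a bound independent of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $M\subseteq K^{\mathrm{ab}}$ with $K$ imaginary quadratic. The field $K^{\mathrm{ab}}$ is Galois over $\Q$, and $I_M$ factors through its Galois group. An irreducible representation of that group is either a character or induced from a character of $G_K$. In the second case, complex conjugation interchanges two lines, so the representation is odd. Every composition factor of $I_M$ is unramified at $\ell$. Thus Theorem \ref{thm:class-general} applies.

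Finally, the conductor-discriminant formula gives
$$\log|\mathrm{disc}(M_n)|\geq\log|\mathrm{disc}(\Q_n)|\geq\tfrac12\,np^n\log p .$$
Hence $\#\Cl(M_n)[\ell]\leq|\mathrm{disc}(M_n)|^{C(\log n)/n}$, which implies the last assertion.
\end{proof}

\begin{thebibliography}{Wa78}
\bibitem[BS]{BS} A. Brumer and J. H. Silverman, \emph{The number of elliptic curves over $\Q$ with conductor $N$}, Manuscripta Math. 91 (1996).
\bibitem[Ch]{Ch} A. Chakravarthy, \emph{The Iwasawa $\mu$-invariants of elliptic curves over $\Q$}, preprint, 2024.
\bibitem[FW]{FW} B. Ferrero and L. Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. 109 (1979).
\bibitem[GZ]{GZ} H. Geng and S. Zhai, \emph{On Greenberg's conjecture for elliptic curves}, arXiv:2612.29268.
\bibitem[HY]{HY} W. He and X. Yan, \emph{Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values}, arXiv:2612.21606.
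\bibitem[Ho]{Ho} K. Horie, \emph{Ideal class groups of Iwasawa-theoretical abelian extensions over the rational field}, J. London Math. Soc. 66 (2002).
\bibitem[Ka]{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).
\bibitem[KW]{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture I, II}, Invent. Math. 178 (2009).
\bibitem[Kim]{Kim} C.-H. Kim, \emph{Refined applications of Kato's Euler systems for modular forms}, arXiv preprint, 2022.
\bibitem[Ki]{Ki} M. Kisin, \emph{Modularity of $2$-adic Barsotti--Tate representations}, Invent. Math. 178 (2009).
\bibitem[La]{La} J. Lamplugh, \emph{An analogue of the Washington--Sinnott theorem for elliptic curves with complex multiplication I}, J. London Math. Soc. 91 (2015).
\bibitem[Ma]{Ma} Yu. I. Manin, \emph{Periods of parabolic forms and $p$-adic Hecke series}, Mat. Sb. 92 (1973).
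\bibitem[Mn]{Mn} J. Manoharmayum, \emph{A structure theorem for subgroups of $\mathrm{GL}_n$ over complete local Noetherian rings with large residual image}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem[PT]{PT} V. Pa\c{s}ol and G. C. \c{T}urca\c{s}, \emph{Cyclotomic Iwasawa invariants of newforms and Greenberg's conjecture}, arXiv:2612.43980.
\bibitem[Ri]{Ri} K. Ribet, \emph{Report on mod $\ell$ representations of $\Gal(\overline\Q/\Q)$}, in: Motives, Proc. Sympos. Pure Math. 55, Part 2 (1994).
\bibitem[Ro]{Ro} D. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. 75 (1984); \emph{$L$-functions and division towers}, Math. Ann. 281 (1988).
\bibitem[Ru]{Ru} K. Rubin, \emph{Euler systems}, Ann. of Math. Stud. 147, Princeton Univ. Press, 2000.
\bibitem[Sh]{Sh} G. Shimura, \emph{On the periods of modular forms}, Math. Ann. 229 (1977).
\bibitem[Si]{Si} W. Sinnott, \emph{On a theorem of L. Washington}, Ast\'erisque 147--148 (1987).
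\bibitem[Va]{Va} V. Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. 116 (2003).
\bibitem[Wa75]{Wa75} L. Washington, \emph{Class numbers and $\Z_p$-extensions}, Math. Ann. 214 (1975).
\bibitem[Wa78]{Wa78} L. Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension}, Invent. Math. 49 (1978).
\end{thebibliography}
\end{document}
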